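\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\RE}{{\rm Re\,}}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Df}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newtheorem{Ex}{Example}

\begin{document}

\title[Uniqueness sets for spherical means]{Uniqueness sets for spherical means of functions with non-compact support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the sets of centres on which all spherical means of a non-zero function can vanish. We prove that the description of these sets in the plane, found by Agranovsky and Quinto for compactly supported functions, holds in a class of rapidly decreasing functions if and only if the rate of decay is quasianalytic. We also prove their conjecture in higher dimensions for sets of revolution and for $SO(n_1)\times SO(n_2)$-invariant sets.
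\end{abstract}

\maketitle

\section{Introduction}
We study the uniqueness problem for spherical means with centres in a given set $S\subseteq\RR^n$
\begin{equation}
\label{eq:problem}
\int_{|y-x|=\rho}f(y)\,d\sigma(y)=0\quad\textrm{for every}\quad x\in S\quad\textrm{and}\quad\rho>0.
\end{equation}
The set $S$ is a uniqueness set for a class of functions if (\ref{eq:problem}) has only the zero solution in this class. The problem goes back to a question of Lin and Pinkus \cite{L-P} on approximation by radial functions. It is also the basic uniqueness question of thermoacoustic tomography \cite{K-K}.

The fundamental result is due to Agranovsky and Quinto \cite{A-Q}. They proved that a plane set fails to be a uniqueness set for compactly supported functions exactly when, apart from finitely many points, it lies on a Coxeter system of lines. They also conjectured that in $\RR^n$ every such set lies, apart from a variety of codimension two, on a translate of the zero set of a homogeneous harmonic polynomial. Partial results in this direction concern cones \cite{A-V-Z}, finitely supported data \cite{A-Q2} and ruled surfaces \cite{Ag}, see also \cite{A-K,F-P-R}.

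Compactness of the support is essential in the proof in \cite{A-Q}, which applies analytic microlocal analysis at boundary points of the support. The methods of \cite{A-K,F-P-R}, based on finite speed of propagation, need it too. Whether it can be replaced by sufficiently fast decay is an open problem recorded in the survey of Kuchment and Kunyansky \cite{K-K}. The closest result known to us is the theorem of Agranovsky, Berenstein and Kuchment \cite{A-B-K} that boundaries of bounded domains are uniqueness sets for $L^p(\RR^n)$, $p\leq 2n/(n-1)$. It says nothing about unbounded curves.

In this paper we solve the decay problem and find the exact threshold. The description of Agranovsky and Quinto holds for the functions satisfying $|y|^k|f(y)|\leq C^{k+1}M_k$, $k\geq0$, if and only if the sequence $(M_k)$ is quasianalytic. Thus it is true for functions which decrease exponentially, or even like $\exp(-|y|/\log|y|)$. It is false for the decay $\exp(-|y|^{\alpha})$ with $\alpha<1$, and so for the Schwartz class. If $f$ has a non-zero moment, then polynomial decay is enough. In dimensions $n\geq3$ we prove the conjecture of Agranovsky and Quinto for sets of revolution and for $SO(n_1)\times SO(n_2)$-invariant sets, again without assuming compact support.

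One step of our method has a parallel in the Goursat problem. Michalik \cite{Mi} factorises the symbol of an equation in two complex variables into its branches at infinity, and carries the data from one boundary line to the other and back, solving Vandermonde systems on the way. In the model case one round trip leads to an equation for $F(z)-F(\tau z)$, which for $|\tau|\neq1$ is solved by iteration. A similar equation appears here for an algebraic curve containing $S$, whose branches at infinity play the role of the boundary lines. Since a non-zero solution is given, $\tau$ has to be a root of unity. This is the resonant case, known from Leray's example \cite{Le}, and in this case the inhomogeneous equations are solvable only under compatibility conditions. Together with a Vandermonde identity, these conditions force all branches to be straight. No microlocal analysis is used.

The polynomials $\int|x-y|^{2k}f(y)\,dy$, and the observation that one of them is harmonic, are taken from \cite{L-P,A-Q}. The asymptotes of level curves of harmonic polynomials were studied in \cite{F-N-S} and used in \cite{A-Q}. The new step is Lemma \ref{le:crucial}, which exploits the dependence of these polynomials on $k$.

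The plan of the paper is the following. After fixing the notation we introduce moment families and classes of decay. Next we discuss the Goursat problem for the Laplace equation with data on lines, and we prove two crucial lemmas. In the subsequent sections we describe the common divisors of a moment family in the plane (Theorem \ref{th:divisor}), prove the main result (Theorem \ref{th:main}) and treat rotation invariant sets (Theorem \ref{th:rot}).

\section{Notation}
We write $\NN_0:=\{0,1,2,\dots\}$. For $x\in\RR^n$, $n\geq2$, we put $r:=|x|$, and we set $h:=n/2-1$. The falling factorial is denoted by $[s]_i:=s(s-1)\cdots(s-i+1)$, with $[s]_0:=1$.

All polynomials have real coefficients, unless they are written in complex coordinates. A \emph{harmonic of degree $l$} is a homogeneous harmonic polynomial of degree $l$, possibly zero. The \emph{leading part} of a non-zero polynomial is its non-zero homogeneous part of highest degree. If $g$ is a homogeneous polynomial on $\RR^2$, then $g(\theta)$ stands for $g(\cos\theta,\sin\theta)$ and $g'(\theta)$ for the derivative of this function.

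\begin{Df}
A \emph{Coxeter system of $N$ lines} is the image of the set $\{x\in\RR^2\colon {\rm Im\,}(x_1+ix_2)^N=0\}$, $N\geq1$, under a rigid motion. A set $S\subseteq\RR^2$ is called \emph{exceptional} if it is contained in the union of a Coxeter system and a finite set.
\end{Df}

\begin{Df}
The \emph{stationary set} $S[f]$ of a function $f\in L^1(\RR^n)$ consists of the points $x\in\RR^n$ for which the image of the measure $f(y)\,dy$ under the map $y\mapsto|x-y|$ is zero. A set $S$ is a \emph{uniqueness set} for a class of functions if $f=0$ is the only member of this class with $S\subseteq S[f]$.
\end{Df}

For continuous $f$ the inclusion $S\subseteq S[f]$ is the condition (\ref{eq:problem}). By the uniqueness theorem for the Laplace transform
\begin{equation}
\label{eq:heat}
S[f]=\{x\in\RR^n\colon (e^{t\Delta}f)(x)=0\ \textrm{for every}\ t>0\}.
\end{equation}

\begin{Th}[\cite{A-Q}]
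\label{th:AQ}
A set $S\subseteq\RR^2$ is a uniqueness set for continuous compactly supported functions if and only if it is not exceptional.
\end{Th}

We will use only the elementary half of this theorem: every exceptional set lies in $S[f]$ for some non-zero $f\in C_c(\RR^2)$.

\section{Moment families and classes of decay}
In this section we replace the function $f$ by finitely many polynomials and compute their homogeneous parts.

\begin{Df}
Let $m\in\NN_0$. We say that $f\in L^1(\RR^n)$ has \emph{order $m$} if $\int(1+|y|)^{4m}|f(y)|\,dy<\infty$, the moments $\int y^{\alpha}f(y)\,dy$ vanish for $|\alpha|<m$, and at least one moment with $|\alpha|=m$ is non-zero. If this holds for some $m$, then $f$ has \emph{finite order}.
\end{Df}

\begin{Df}
A \emph{moment family of order $m$} is a family of polynomials
$$Q_k(x)=P(\partial)\,r^{2k},\qquad k=0,1,\dots,2m,$$
where $P$ is a polynomial which vanishes at the origin exactly to order $m$.
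\end{Df}

\begin{Rem}
\label{re:translation}
For every $v\in\RR^n$ the polynomials $Q_k(x-v)$ again form a moment family of order $m$. It corresponds to the Taylor polynomial of degree $4m$ of $e^{-v\cdot\xi}P(\xi)$.
\end{Rem}

\begin{Lem}
\label{le:family}
If $f$ has order $m$, then there exists a moment family of order $m$ which vanishes on $S[f]$.
\end{Lem}
\begin{proof}
The real or the imaginary part of $f$ has order $m$, and its stationary set contains $S[f]$. So we may assume that $f$ is real. For $k\leq2m$ the polynomial $Q_k(x):=\int|x-y|^{2k}f(y)\,dy$ vanishes on $S[f]$. By Taylor's formula $Q_k=P(\partial)r^{2k}$, where $P(\xi)=\sum_{j\leq4m}\frac{(-1)^j}{j!}\int(\xi\cdot y)^jf(y)\,dy$.
\end{proof}

Below, a pair of indices $(j,l)$ always satisfies $0\leq l\leq j$ and $l\equiv j\pmod 2$. We expand $P$ in harmonics
$$P(\xi)=\sum_{j\geq m}\sum_l|\xi|^{j-l}H_{j,l}(\xi),\qquad H_{j,l}\ \textrm{a harmonic of degree}\ l,$$
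and we introduce the polynomials of degree $j$ in the variable $k$
$$b_{j,l}(k):=[k]_{(j+l)/2}\,[k+h]_{(j-l)/2}.$$

\begin{Lem}
\label{le:expansion}
We have $Q_k=\sum_{j\geq m}Q_{k,j}$, where $Q_{k,j}$ is the homogeneous polynomial of degree $2k-j$ given by
\begin{equation}
\label{eq:expansion}
Q_{k,j}(x)=2^j\sum_lb_{j,l}(k)\,r^{2k-j-l}H_{j,l}(x).
\end{equation}
\end{Lem}
\begin{proof}
For a harmonic $H$ of degree $l$ we have Hobson's formula $H(\partial)r^{2s}=2^l[s]_l\,r^{2s-2l}H(x)$. It suffices to check it for $H=(\zeta\cdot x)^l$ with $\zeta\in\CC^n$, $\zeta\cdot\zeta=0$, since every harmonic is a linear combination of such powers. Moreover $\Delta^ir^{2k}=4^i[k]_i[k+h]_i\,r^{2k-2i}$. We combine these formulas for $i=(j-l)/2$ and $s=k-i$, and use $[k]_i[k-i]_l=[k]_{i+l}$.
\end{proof}

\begin{Lem}
\label{le:b}
The polynomials $b_{j,l}$ have the following properties.
\begin{enumerate}
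\item[(a)] At $k=(j+l)/2$ we have $b_{j,l}(k)\neq0$ and $b_{j,l'}(k)=0$ for $l'>l$. Hence for fixed $j$ the polynomials $b_{j,l}$ are linearly independent.
\item[(b)] If $1\leq p\leq l$, then $b_{j,l}=\sum_{i=0}^pc_{l,i}\,b_{j+p,\,l+p-2i}$ with real constants $c_{l,i}\neq0$.
\end{enumerate}
\end{Lem}
\begin{proof}
Put $\alpha:=(j+l)/2$ and $\beta:=(j-l)/2$. Then $b_{j,l}(\alpha)=\alpha!\,[\alpha+h]_{\beta}$ is a product of positive numbers, while $[\alpha]_{\alpha'}=0$ for every integer $\alpha'>\alpha$. This gives (a).

For $l\geq1$ we have $b_{j+1,l+1}=(k-\alpha)b_{j,l}$ and $b_{j+1,l-1}=(k+h-\beta)b_{j,l}$. Therefore
$$b_{j,l}=\frac{b_{j+1,l-1}-b_{j+1,l+1}}{l+h}.$$
Since $l\geq p$, we may apply this identity $p$ times, and all denominators are positive. Every contribution to $c_{l,i}$ has the sign $(-1)^{p-i}$, which proves (b).
\end{proof}

\begin{Df}
A \emph{weight sequence} is a sequence $M=(M_k)_{k\in\NN_0}$ such that $M_k\geq k!$ and $M_{k+1}^2\leq M_kM_{k+2}$. It is \emph{quasianalytic} if $\sum_kM_k/M_{k+1}=\infty$. By $\Ss_M(\RR^n)$ we denote the space of continuous functions $f\colon\RR^n\to\CC$ for which there exists $C<\infty$ such that
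$$|y|^k|f(y)|\leq C^{k+1}M_k\quad\textrm{for every}\quad y\in\RR^n\quad\textrm{and}\quad k\in\NN_0.$$
\end{Df}

\begin{Rem}
\label{re:examples}
For $M_k=k!^{1/\alpha}$, $0<\alpha\leq1$, we obtain the functions which are $O(\exp(-c|y|^{\alpha}))$ for some $c>0$. This sequence is quasianalytic only for $\alpha=1$. The sequence $M_k=k!\log^k(k+e)$ is quasianalytic and admits the decay $\exp(-c|y|/\log|y|)$.
\end{Rem}

Let $C\{M\}$ be the class of smooth functions $g$ with $\sup|\partial^{\alpha}g|\leq C^{|\alpha|+1}M_{|\alpha|}$ for some $C<\infty$. We recall the Denjoy--Carleman theorem for functions on the real line \cite[Section 1.3]{H}. If $M$ is quasianalytic, then a function in $C\{M\}$ whose derivatives of all orders vanish at one point is zero. If $M$ is not quasianalytic, then every open interval contains the support of a non-zero non-negative function in $C\{M\}$.

\begin{Lem}
\label{le:quasi}
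If $M$ is quasianalytic, then every non-zero $f\in\Ss_M(\RR^n)$ has finite order.
\end{Lem}
\begin{proof}
The shifted sequence $M'_k:=M_{k+n+1}$ is also a quasianalytic weight sequence, and $\int|y|^k|f(y)|\,dy\leq C^{k+1}M'_k$ for some $C$. So the restriction of the Fourier transform $\widehat f$ to any line through the origin belongs to $C\{M'\}$. If all moments of $f$ vanish, then all these restrictions are zero.
\end{proof}

\section{The Goursat problem on a system of lines}
In this section $n=2$, and we use the characteristic variables $z=x_1+ix_2$ and $w=x_1-ix_2$ of the Laplace operator. The line through the origin with direction $\theta_a$ has the equation $w=\lambda_az$, where $\lambda_a:=e^{-2i\theta_a}$. We fix directions $0=\theta_1<\theta_2<\dots<\theta_d<\pi$.

\begin{Lem}
\label{le:round}
Let $H$ be a non-zero harmonic of degree $l\geq1$ which vanishes on the lines $w=\lambda_az$, $a=1,\dots,d$. Then
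\begin{enumerate}
\item[(a)] $H(\theta)=A\sin l\theta$ for some $A\neq0$, and $\sin l\theta_a=0$ for every $a$;
\item[(b)] for every $q\in\NN_0$ and every harmonic $Z$ of degree $l+q$ there exists a harmonic $g$ of degree $q$ such that $Z(\theta_a)=g(\theta_a)H'(\theta_a)$ for every $a$.
\end{enumerate}
\end{Lem}
\begin{proof}
We write $H=F(z)+G(w)$ with non-zero monomials $F$ and $G$ of degree $l$. The condition on the first line gives $F(z)=-G(z)$, so $H(\theta)=A\sin l\theta$. Passing to the line $w=\lambda_az$ we get
$$G(z)-G(\lambda_az)=0.$$
Hence $\lambda_a^l=1$, which proves (a). In particular $e^{il\theta_a}=\cos l\theta_a$. If $Z=\RE(\beta z^{l+q})$, then $Z(\theta_a)=\cos l\theta_a\,\RE(\beta e^{iq\theta_a})$, while $H'(\theta_a)=Al\cos l\theta_a$. So (b) holds with $g:=\RE(\beta z^q)/(Al)$.
\end{proof}

Part (b) lists the compatibility conditions for inhomogeneous data in the resonant case. We will confront them with the classical Euler--Jacobi identity, which is read off from the last row of the inverse of a Vandermonde matrix.

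\begin{Lem}
\label{le:EJ}
Let $d\geq2$.
\begin{enumerate}
\item[(a)] If $\psi(t)$ is a polynomial of degree $d$ with simple zeros $t_1,\dots,t_d$ and $\deg N\leq d-2$, then $\sum_aN(t_a)/\psi'(t_a)=0$.
\item[(b)] If $\psi$ is a non-zero homogeneous polynomial of degree $d$ on $\RR^2$ with $\psi(\theta_a)=0$ for every $a$, and $N$ is homogeneous of degree $d-2$, then $\sum_aN(\theta_a)/\psi'(\theta_a)=0$.
\end{enumerate}
\end{Lem}
\begin{proof}
The sum in (a) is the sum of all residues of the function $N/\psi=O(t^{-2})$. To prove (b) we rotate the coordinates so that $\cos\theta_a\neq0$ for every $a$, and apply (a) to $N(1,t)$ and $\psi(1,t)$ with $t_a=\tan\theta_a$.
\end{proof}

\section{Crucial lemmas}
In this section $n\geq2$ is arbitrary. We fix a moment family $(Q_k)$ of order $m$ and write $H_l:=H_{m,l}$, with $H_l:=0$ for $l<0$. Let $l_0$ be the smallest and $L$ the largest index $l$ with $H_l\neq0$.

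We suppose that a polynomial $\Psi$ of degree $d\geq1$ divides $Q_0,\dots,Q_{2m}$. We also fix $p\in\{1,\dots,d\}$ such that
\begin{equation}
\label{eq:Psi}
\Psi=\psi+\varphi+(\textrm{terms of degree less than }d-p),
\end{equation}
where $\psi$ is the leading part of $\Psi$ and $\varphi$ is homogeneous of degree $d-p$, possibly zero. The choice $p=1$ is always admissible.

\begin{Lem}
\label{le:crucial}
Under these assumptions the following statements hold.
\begin{enumerate}
\item[(a)] For $k_0:=(m+l_0)/2$ the leading part of $Q_{k_0}$ is a non-zero multiple of $H_{l_0}$. Hence $\psi$ divides $H_{l_0}$ and $p\leq d\leq l_0\leq L\leq m$.
\item[(b)] Every $H_l$ vanishes at all real zeros of $\psi$.
\item[(c)] There exist a real number $\gamma$ and constant multiples $Z_+$ of $H_{m+p,L+p}$ and $Z_-$ of $H_{m+p,L+p-2}$ with the following property. If $|\omega|=1$, $\psi(\omega)=0$ and $u$ is a vector orthogonal to $\omega$, then at the point $\omega$
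\begin{gather}
\label{eq:top}
\varphi\,\partial_uH_L=Z_+\,\partial_u\psi,\\
\label{eq:next}
\varphi\,\partial_u(H_L+\gamma H_{L-2})=Z_-\,\partial_u\psi.
\end{gather}
\end{enumerate}
\end{Lem}
\begin{proof}
By (\ref{eq:expansion}) and Lemma \ref{le:b}(a) we have $Q_{k_0,m}=2^mb_{m,l_0}(k_0)H_{l_0}\neq0$. This gives (a).

Write $Q_k=\Psi T_k$. Then $\deg T_k\leq2k-m-d$. Let $T_{k,j}$ be the homogeneous part of $T_k$ of degree $2k-j-d$. Comparing the parts of degrees $2k-m$ and $2k-m-p$ we get from (\ref{eq:Psi})
\begin{equation}
\label{eq:parts}
Q_{k,m}=\psi\,T_{k,m}\quad\textrm{and}\quad Q_{k,m+p}=\psi\,T_{k,m+p}+\varphi\,T_{k,m}.
\end{equation}
Let $|\omega|=1$ and $\psi(\omega)=0$. The first equality shows that $\sum_lb_{m,l}(k)H_l(\omega)=0$ for $k=0,\dots,2m$. The left-hand side is a polynomial in $k$ of degree at most $m$, so it vanishes identically. Now (b) follows from Lemma \ref{le:b}(a) and homogeneity.

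By (\ref{eq:parts}), at the point $\omega$ we have $\partial_uQ_{k,m}=T_{k,m}\,\partial_u\psi$ and $Q_{k,m+p}=\varphi\,T_{k,m}$. Eliminating $T_{k,m}$ we obtain $\varphi\,\partial_uQ_{k,m}=Q_{k,m+p}\,\partial_u\psi$. Since $r=1$ and $\partial_ur=0$ at $\omega$, by (\ref{eq:expansion}) this means that
\begin{equation}
\label{eq:identity}
\varphi(\omega)\sum_lb_{m,l}(k)\,\partial_uH_l(\omega)=2^p\,\partial_u\psi(\omega)\sum_{l'}b_{m+p,l'}(k)\,H_{m+p,l'}(\omega)
\end{equation}
for $k=0,\dots,2m$. Both sides are polynomials in $k$ of degree at most $m+p\leq2m$. Hence (\ref{eq:identity}) is an identity of polynomials.

By (a), every $l$ with $H_l\neq0$ satisfies $l\geq p$. So we may use Lemma \ref{le:b}(b) to expand the left-hand side in the linearly independent polynomials $b_{m+p,l'}$. The coefficients of $b_{m+p,L+p}$ and of $b_{m+p,L+p-2}$ in this expansion are the values at $\omega$ of
$$c_{L,0}\,\varphi\,\partial_uH_L\quad\textrm{and}\quad\varphi\,\partial_u(c_{L,1}H_L+c_{L-2,0}H_{L-2}),$$
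where the last term is absent if $H_{L-2}=0$. We compare them with the right-hand side and divide by $c_{L,0}\neq0$ and $c_{L,1}\neq0$, respectively. This gives (\ref{eq:top}) and (\ref{eq:next}).
\end{proof}

In higher dimensions the trigonometric functions of Lemma \ref{le:round} will be replaced by the Jacobi polynomials $J_i$, orthogonal on $[-1,1]$ with a weight $(1-t)^A(1+t)^B$, $A,B>-1$. We use the following standard facts \cite[Chapters 3 and 4]{Sz}. The zeros of $J_i$ are simple and lie in $(-1,1)$. The polynomials $J_i$ satisfy a three-term recurrence, and $J_i$ and $J_{i-1}$ have no common zero. Finally, for $i\geq1$ there exists $\kappa_i\neq0$ such that
\begin{equation}
\label{eq:structure}
J_{i+1}(t)=\kappa_i(1-t^2)J_i'(t)\quad\textrm{whenever}\quad J_i(t)=0.
\end{equation}

\begin{Lem}
\label{le:jacobi}
Let $\widehat\psi(t)$ be a polynomial of degree $D\geq1$ which divides $J_i$, with zeros $t_1,\dots,t_D$. Let $0\leq j<q\leq D$, and let $\widehat\varphi(t)$ be a polynomial of degree at most $D-q$. If for some $c\in\RR$
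$$\widehat\varphi(t_a)J_i'(t_a)=c\,\widehat\psi'(t_a)J_{i+j}(t_a)\quad\textrm{for}\quad a=1,\dots,D,$$
then $\widehat\varphi=0$.
\end{Lem}
\begin{proof}
Put $\delta_a:=\widehat\varphi(t_a)/\widehat\psi'(t_a)$. It is enough to show that all $\delta_a$ vanish, and this is clear for $j=0$. Let $j\geq1$. By the three-term recurrence there exists a polynomial $R$ of degree at most $j-1$ such that $J_{i+j}=R\,J_{i+1}$ at the zeros of $J_i$. So (\ref{eq:structure}) gives $\delta_a=c\kappa_i(1-t_a^2)R(t_a)$. Since $\deg(\widehat\varphi R)\leq D-2$, Lemma \ref{le:EJ}(a) yields
$$\sum_a\frac{\delta_a^2}{1-t_a^2}=c\kappa_i\sum_a\frac{\widehat\varphi(t_a)R(t_a)}{\widehat\psi'(t_a)}=0.$$
All terms on the left are non-negative, so $\delta_a=0$ for every $a$.
\end{proof}

\section{Common divisors in the plane}
We apply Lemma \ref{le:crucial} to prove the algebraic statement behind the main theorem.

\begin{Th}
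\label{th:divisor}
Let $\Psi$ be a non-constant common divisor of a moment family of order $m$ on $\RR^2$. Then $\Psi$ is a product of polynomials of degree one. Their zero sets are distinct lines which belong to one Coxeter system of at most $m$ lines.
\end{Th}
\begin{proof}
We use the notation of the previous section.

\textit{Step 1. Factorisation at infinity.} The harmonic $H_{l_0}$ is a product of pairwise non-proportional real linear forms. By Lemma \ref{le:crucial}(a) the same is true of $\psi$. After a rotation we may assume that the zero lines of $\psi$ have directions $0=\theta_1<\dots<\theta_d<\pi$. In other words, the curve $\Psi=0$ has $d$ simple branches at infinity, on which $w\sim\lambda_az$.

By Lemma \ref{le:crucial}(b), we may apply Lemma \ref{le:round} to every non-zero $H_l$. In particular $H_L(\theta)=A\sin L\theta$, and the zero lines of $\psi$ belong to the Coxeter system $\{H_L=0\}$ of $L\leq m$ lines. It remains to show that $\Psi$ becomes homogeneous after a translation.

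For $p$ and $\varphi$ as in (\ref{eq:Psi}) we put
$$\delta_a:=\varphi(\theta_a)/\psi'(\theta_a)\quad\textrm{and}\quad u(\theta):=(-\sin\theta,\cos\theta).$$
We will use Lemma \ref{le:crucial}(c) with $\omega=(\cos\theta_a,\sin\theta_a)$ and $u=u(\theta_a)$. Note that a homogeneous polynomial of degree less than $d$ which vanishes at $\theta_1,\dots,\theta_d$ is zero.

\medskip
\textit{Step 2. The asymptotes are concurrent.} Take $p=1$. By (\ref{eq:top}) and Lemma \ref{le:round}(b) there exists a linear form $g$ with $\delta_a=g(\theta_a)$ for every $a$. Choose $v\in\RR^2$ such that $g(\theta)=v\cdot u(\theta)$. At the direction $\theta_a$ we have $\nabla\psi=\psi'(\theta_a)u(\theta_a)$, so $\varphi-v\cdot\nabla\psi$ vanishes at $\theta_1,\dots,\theta_d$. Hence $\varphi=v\cdot\nabla\psi$, and $\Psi(x-v)$ has no terms of degree $d-1$. By Remark \ref{re:translation} we may assume from now on that $\Psi$ itself has no such terms.

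\medskip
\textit{Step 3. The branches coincide with their asymptotes.} Suppose that $\Psi\neq\psi$. Then (\ref{eq:Psi}) holds with some $p\geq2$ and $\varphi\neq0$. We will get a contradiction by proving that all $\delta_a$ vanish.

Assume first that $H_{L-2}=0$. By (\ref{eq:next}) and Lemma \ref{le:round}(b) there exists a harmonic $g$ of degree $p-2$ with $\delta_a=g(\theta_a)$ for every $a$. The product $\varphi g$ is homogeneous of degree $d-2$. Therefore by Lemma \ref{le:EJ}(b)
$$\sum_a\delta_a^2=\sum_a\frac{\varphi(\theta_a)g(\theta_a)}{\psi'(\theta_a)}=0.$$

Assume now that $H_{L-2}\neq0$. Then $L-2\geq l_0\geq2$, and Lemma \ref{le:round}(a) gives $H_{L-2}(\theta)=A'\sin(L-2)\theta$ and $\sin L\theta_a=\sin(L-2)\theta_a=0$. Hence $\sin2\theta_a=0$ for every $a$. As $d\geq p\geq2$, we conclude that $d=p=2$, $\theta_1=0$ and $\theta_2=\pi/2$. So $\varphi$ is constant, and $\delta_2=-\delta_1$ by Lemma \ref{le:EJ}(b).

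The harmonic $Z_-$ now has degree $L$, so $Z_-(\theta_a)=B\cos L\theta_a$ for some $B\in\RR$. Moreover $\cos(L-2)\theta_a=\cos L\theta_a\cos2\theta_a$. Thus (\ref{eq:next}) becomes
$$\delta_1\big(AL+\gamma A'(L-2)\big)=B=\delta_2\big(AL-\gamma A'(L-2)\big).$$
Together with $\delta_2=-\delta_1$ this gives $2AL\delta_1=0$, so $\delta_1=\delta_2=0$.
\end{proof}

The obstruction found in Step 3 can be seen by hand in the simplest case.

\begin{Ex}
Suppose that $x_1x_2-c$ divides a moment family of order $2$ on $\RR^2$. Then $c=0$.
\end{Ex}
\begin{proof}
By (\ref{eq:expansion}) the polynomial $Q_1=4H_{2,0}$ is constant, so it is zero and $H_{2,2}\neq0$. The leading parts of $Q_2$ and $Q_3$ are $8H_{2,2}$ and $24r^2H_{2,2}$. Hence
$$Q_2=A(x_1x_2-c)\quad\textrm{and}\quad Q_3=(x_1x_2-c)(3Ar^2+T),\quad\textrm{where}\quad A\neq0,\ \deg T\leq1.$$
Since $\Delta r^6=36r^4$, we have $\Delta Q_3=36Q_2$. At the origin this equality reads $-12Ac=-36Ac$.
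\end{proof}

\section{Uniqueness sets in the plane}
In this section we prove the main result. We begin with a statement which needs only polynomial decay.

\begin{Th}
\label{th:order}
If $f\in L^1(\RR^2)$ has finite order, then $S[f]$ is exceptional. More precisely, if $f$ has order $m$, then all but finitely many points of $S[f]$ lie on at most $m$ lines of one Coxeter system.
\end{Th}
\begin{proof}
Let $(Q_k)$ be the moment family given by Lemma \ref{le:family}. As in Lemma \ref{le:crucial}(a), the polynomial $Q_{k_0}$ is non-zero. Let $\Psi$ be the greatest common divisor of the family. The polynomials $Q_k/\Psi$ in two variables have no common factor, so they have finitely many common zeros. All other points of $S[f]$ are zeros of $\Psi$. If $\Psi$ is constant there are no such points, and otherwise we apply Theorem \ref{th:divisor}.
\end{proof}

\begin{Th}[Main theorem]
\label{th:main}
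For a weight sequence $M$ the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $M$ is quasianalytic;
\item[(ii)] a set $S\subseteq\RR^2$ is a uniqueness set for $\Ss_M(\RR^2)$ if and only if it is not exceptional.
\end{enumerate}
Moreover, if these conditions hold and $f\in\Ss_M(\RR^2)$ is non-zero, then $S[f]$ is either finite or equal to the union of a finite set and a Coxeter system. In the second case $f$ is odd with respect to every line of this system.
\end{Th}
\begin{proof}
\textit{Step 1. The implication (i) $\Rightarrow$ (ii).} If $f\in\Ss_M(\RR^2)$ is non-zero, then $S[f]$ is exceptional by Lemma \ref{le:quasi} and Theorem \ref{th:order}. Conversely, an exceptional set is not a uniqueness set by Theorem \ref{th:AQ}, because $C_c(\RR^2)\subseteq\Ss_M(\RR^2)$.

\medskip
\textit{Step 2. The structure of $S[f]$.} Assume (i). For $x\in\RR^2$ let $f_x$ be the average of the function $y\mapsto f(x+y)$ over all rotations. It belongs to $\Ss_M(\RR^2)$, and its moments are multiples of the numbers $\int|x-y|^{2k}f(y)\,dy$, $k\in\NN_0$. By Lemma \ref{le:quasi}, these numbers all vanish if and only if $f_x=0$, that is, $x\in S[f]$. So $S[f]$ is an algebraic set, and it meets every line in a finite set or contains it. By Step 1, $S[f]$ is the union of a finite set and of finitely many concurrent lines.

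Suppose that $S[f]$ contains a line, say $x_2=0$. We take the Fourier transform in $x_1$ of $(e^{t\Delta}f)(x_1,0)$. By (\ref{eq:heat}) we get
$$\int\widehat f(\xi_1,\xi_2)e^{-t\xi_2^2}\,d\xi_2=0\quad\textrm{for every}\quad\xi_1\in\RR\quad\textrm{and}\quad t>0.$$
Hence $\widehat f$ is odd in $\xi_2$ and $f$ is odd in $x_2$. It follows that $S[f]$ is invariant under the reflection in each of its lines. A non-empty finite set of concurrent lines with this property is a Coxeter system.

\medskip
\textit{Step 3. The implication (ii) $\Rightarrow$ (i).} Assume that $M$ is not quasianalytic. We construct a non-zero $f\in\Ss_M(\RR^2)$ such that
\begin{equation}
\label{eq:two_lines}
(\RR\times\{0\})\cup(2\pi\ZZ\times\{1\})\subseteq S[f].
\end{equation}
The set on the left is not exceptional. Indeed, a Coxeter system which contains all but finitely many of its points would have to contain two parallel lines.

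Since $M_jM_{k-j}\leq M_0M_k$, the class $C\{M\}$ is closed under products and tensor products. Take a non-zero $\beta_0\in C\{M\}$ with support in $(-\frac12,\frac12)$, and put $\beta(s):=\beta_0(s-\frac12)-\beta_0(s+\frac12)$. Take also a non-zero non-negative function of class $C\{M\}$ on $\RR^2$ with support in the disc $|\xi-(0,2)|<\frac12$. Its average over all rotations is a non-zero radial function $\chi(|\xi|)$ of class $C\{M\}$, supported in the annulus $\frac32\leq|\xi|\leq\frac52$. We define
$$F(\xi):=\beta(\xi_1)\,\chi(|\xi|)\,\frac{|\xi_2|}{\sin\xi_2}\quad\textrm{and}\quad f(y):=\int F(\xi)e^{i\xi\cdot y}\,d\xi.$$
On the support of $\beta(\xi_1)\chi(|\xi|)$ we have $1<|\xi_2|<3$, and the last factor of $F$ is real-analytic for $1\leq|\xi_2|\leq3$. As $M_k\geq k!$, the function $F$ belongs to $C\{M\}$. It is non-zero and has compact support. Integration by parts shows that $f\in\Ss_M(\RR^2)$.

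The function $F$ is odd in $\xi_2$, so $\RR\times\{0\}\subseteq S[f]$. For the same reason
\begin{align*}
(e^{t\Delta}f)(x_1,1)&=2i\int_{\xi_2>0}\beta(\xi_1)\chi(|\xi|)e^{-t|\xi|^2}e^{i\xi_1x_1}\xi_2\,d\xi\\
&=2i\int\beta(\xi_1)e^{i\xi_1x_1}\,d\xi_1\int_{3/2}^{5/2}\chi(\rho)e^{-t\rho^2}\rho\,d\rho,
\end{align*}
where for fixed $|\xi_1|<1$ we substituted $\rho=|\xi|$. The first integral in the last line equals $2i\sin(x_1/2)\int\beta_0(s)e^{isx_1}\,ds$, and so it vanishes for $x_1\in2\pi\ZZ$. By (\ref{eq:heat}) we obtain (\ref{eq:two_lines}).
\end{proof}

\begin{Rem}
The function $f$ in Step 3 belongs to the Schwartz class, and all its moments vanish. Hence the assumption that some moment is non-zero cannot be removed from Theorem \ref{th:order}.
\end{Rem}

Theorem \ref{th:AQ} answers the question of Lin and Pinkus for uniform approximation on compact sets. We can now give a version with a global norm.

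\begin{Cor}
Let $S\subseteq\RR^2$. The Gaussians $e^{-t|x-a|^2}$ with $a\in S$ and $t>0$ span a dense subspace of $L^2(\RR^2,e^{-|x|}dx)$ if and only if $S$ is not exceptional.
\end{Cor}
\begin{proof}
By (\ref{eq:heat}), a function $g$ is orthogonal to these Gaussians if and only if $S\subseteq S[f]$ for $f(x):=\overline{g(x)}e^{-|x|}$. By the Schwarz inequality $\int e^{|x|/4}|f(x)|\,dx<\infty$, so $\widehat f$ is real-analytic. If $g\neq0$, then $f$ has finite order and $S$ is exceptional by Theorem \ref{th:order}. The converse follows from Theorem \ref{th:AQ}.
\end{proof}

\section{Rotation invariant sets in higher dimensions}
In this section $n\geq3$. We consider two groups $G$ of rotations, which we distinguish by a number $s\in\{1,2\}$.
\begin{itemize}
\item For $s=1$ we write $x=(x',x_n)\in\RR^{n-1}\times\RR$ and take $G:=SO(n-1)$. An \emph{invariant} is a polynomial in $|x'|^2$ and $x_n$. We put $t:=x_n/r$.
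\item For $s=2$ we write $x=(x',x'')\in\RR^{n_1}\times\RR^{n_2}$ with $n_1,n_2\geq2$ and take $G:=SO(n_1)\times SO(n_2)$. An \emph{invariant} is a polynomial in $|x'|^2$ and $|x''|^2$. We put $t:=(|x''|^2-|x'|^2)/r^2$.
\end{itemize}
In both cases a homogeneous invariant $g$ of degree $si$ has the form $r^{si}\widehat g(t)$, where $\widehat g$ is a polynomial of degree at most $i$.

Fix bases of harmonics in the variable $x'$ and, for $s=2$, in the variable $x''$. Let $Y$ run over the elements of the first basis for $s=1$, and over the products of elements of the two bases for $s=2$. Every polynomial is in a unique way a finite sum $\sum_YYg_Y$ with invariants $g_Y$. We call $Yg_Y$ its component \emph{of type $Y$}. Taking this component preserves homogeneity and commutes with $\Delta$ and with multiplication by $r^2$. For $s=1$ it also commutes with translations in $x_n$.

The image under $t$ of the measure $Y^2d\sigma$ on the unit sphere is a Jacobi weight, which is even for $s=1$. On the unit sphere a harmonic is orthogonal to all polynomials of lower degree. Therefore every harmonic of type $Y$ has the form
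\begin{equation}
\label{eq:type}
c\,Y(x)\,r^{si}J_i(t),\qquad c\in\RR,\quad i\in\NN_0,
\end{equation}
where $J_i$ are the Jacobi polynomials of this weight.

\begin{Th}
\label{th:rot}
Let $S\subseteq\RR^n$ be invariant under $G$, and suppose that $S\subseteq S[f]$ for some function $f$ of finite order. Then there exist a point $a$ fixed by $G$, a non-zero harmonic $H$ and a real algebraic set $E$ of dimension at most $n-2$ such that
$$S\subseteq\big(a+\{x\colon H(x)=0\}\big)\cup E.$$
In particular this holds if $f$ is non-zero and has compact support, or belongs to $\Ss_M(\RR^n)$ with quasianalytic $M$. No symmetry of $f$ is assumed.
\end{Th}
\begin{proof}
\textit{Step 1. Reduction to one type.} Take the moment family given by Lemma \ref{le:family}, and choose $Y$ such that the part of $P$ of degree $m$ has a non-zero component of type $Y$. By (\ref{eq:expansion}), the components $YR_k$ of type $Y$ of the polynomials $Q_k$ again form a moment family of order $m$, and all its harmonics $H_{j,l}$ are of type $Y$. From now on our notation refers to this family.

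Let $E_0:=\{x'=0\}$ for $s=1$ and $E_0:=\{x'=0\}\cup\{x''=0\}$ for $s=2$. On every orbit of $G$ outside $E_0$ the basis elements are linearly independent and the invariants are constant. Since $S$ is a union of orbits, the invariants $R_k$ vanish on $S\setminus E_0$.

We regard the $R_k$ as polynomials in the two generating invariants, and let $\Psi$ be their greatest common divisor. The quotients $R_k/\Psi$ vanish simultaneously on finitely many orbits only. Let $E$ be the union of these orbits and $E_0$. Then $\dim E\leq n-2$ and $S\subseteq\{\Psi=0\}\cup E$.

If $\Psi$ is constant, there is nothing more to prove. Otherwise Lemma \ref{le:crucial} applies to $\Psi$. By part (b) of that lemma, it is enough to show that $\Psi$ becomes homogeneous after a translation which commutes with $G$.

\medskip
\textit{Step 2. The branches at infinity.} Write $d=sD$. By Lemma \ref{le:crucial}(a) and (\ref{eq:type}), the leading part of $R_{k_0}$ is a multiple of $r^{si_0}J_{i_0}(t)$ for some $i_0$. It is also the product of $\psi$ and of a homogeneous invariant of degree $s(i_0-D)$. Comparing degrees in $t$ we see that $\widehat\psi$ has degree exactly $D$ and divides $J_{i_0}$. So it has simple zeros $t_1,\dots,t_D\in(-1,1)$.

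For each $a$ choose a unit vector $\omega$ with $t(\omega)=t_a$ and $Y(\omega)\neq0$, and a vector $u$ orthogonal to $\omega$ with $\partial_ut(\omega)\neq0$. Write $H_L=cY r^{si}J_i(t)$ with $c\neq0$. By Lemma \ref{le:crucial}(b) we have $J_i(t_a)=0$ for every $a$, and hence at $\omega$
$$\partial_uH_L=cYJ_i'(t_a)\,\partial_ut\quad\textrm{and}\quad\partial_u\psi=\widehat\psi'(t_a)\,\partial_ut.$$

\medskip
\textit{Step 3. The terms of degree $d-1$.} For $s=2$ the invariant $\Psi$ has no such terms. Let $s=1$ and $p=1$. The harmonic $Z_+$ has the form (\ref{eq:type}) with the index $i+1$. So by (\ref{eq:top}) and (\ref{eq:structure}) there exists $v\in\RR$ such that
$$\widehat\varphi(t_a)=v(1-t_a^2)\widehat\psi'(t_a)\quad\textrm{for every}\quad a.$$
The right-hand side is the value of $v\,\partial_{x_n}\psi$ at $\omega$. Both $\varphi$ and $\partial_{x_n}\psi$ are homogeneous invariants of degree $D-1$, so $\varphi=v\,\partial_{x_n}\psi$. After replacing $x_n$ by $x_n-v$ (see Remark \ref{re:translation}) we may assume that $\Psi$ has no terms of degree $d-1$.

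\medskip
\textit{Step 4. The remaining terms.} Suppose that $\Psi\neq\psi$. Then (\ref{eq:Psi}) holds with $\varphi\neq0$ and $p=sq\geq2$ for some $q\in\{1,\dots,D\}$, and $\deg\widehat\varphi\leq D-q$.

We claim that $H_{L-2}=0$. Otherwise, by Lemma \ref{le:crucial}(b), all $t_a$ are common zeros of $J_i$ and $J_{i-2/s}$. For $s=2$ this is impossible. For $s=1$ the weight is even, so the three-term recurrence gives $t_aJ_{i-1}(t_a)=0$. Then every $t_a$ is zero, so $d=1$, contrary to $d\geq p\geq2$.

The harmonic $Z_-$ has the form (\ref{eq:type}) with the index $i+j$, where $j:=q-2/s$ satisfies $0\leq j<q$. Thus (\ref{eq:next}) gives a constant $c'$ such that
$$\widehat\varphi(t_a)J_i'(t_a)=c'\,\widehat\psi'(t_a)J_{i+j}(t_a)\quad\textrm{for every}\quad a.$$
By Lemma \ref{le:jacobi} we get $\varphi=0$, which is a contradiction. Hence $\Psi=\psi$. The last assertion of the theorem follows from Lemma \ref{le:quasi}.
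\end{proof}

\section{Final remarks}
Theorem \ref{th:main} determines the rates of decay for which the planar theorem of Agranovsky and Quinto is true. Beyond the threshold it fails because of an infinite discrete set of centres. We do not know whether the stationary set of a non-zero Schwartz function on the plane can contain an analytic arc which is not straight. By Theorem \ref{th:order}, all moments of such a function would vanish.

We have not proved the conjecture of Agranovsky and Quinto for sets without symmetry in dimensions $n\geq3$. Lemma \ref{le:crucial} holds in every dimension. What is missing is a counterpart of Lemma \ref{le:jacobi} for arbitrary divisors of harmonic polynomials.

\end{document}
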